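\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,a4wide}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\K{\mathbb K}
\def\A{\mathcal A}
\def\O{\mathcal O}
\def\U{\mathcal U}
\def\I{\mathcal I}
\def\F{\mathcal F}
\def\P{\mathcal P}
\def\m{\mathfrak m}
\def\r{\mathfrak r}
\def\D{\Delta}
\def\G{\Gamma}
\def\Der{\mathscr D}
\def\LR{\mathrm{LR}}

\title[Powers of two Speh representations]{On the composition series of products of powers of two Speh representations of $p$-adic general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u$ and $v$ be arbitrary essentially Speh representations of general linear groups over a $p$-adic field. We determine the composition series of the representation induced from $a$ copies of $u$ and $b$ copies of $v$. The factors are indexed by the partitions in a rectangle, and their multiplicities are given by Weyl's dimension formula. We find their Langlands parameters and a determinantal formula for their characters. We also show that products of the factors of $u^a\times v^a$ are semisimple and decompose by the Littlewood--Richardson rule.
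\end{abstract}

\maketitle

\section{Introduction}

The irreducible unitary representations of general linear groups over a local non-archimedean field $F$ are built from Speh representations by parabolic induction. It is therefore a basic problem to decompose representations induced from twists of Speh representations. M.~Tadi\'c \cite{T3} solved it for two twists of one Speh representation, at all the reducibility points, and he proposed a formula for two arbitrary factors. Products of two factors are now well understood, by the work of B.~Leclerc \cite{Le1} on evaluation modules and of M.~Gurevich \cite{G1,G2} on ladder representations. All these products are multiplicity free. With more factors, higher multiplicities appear, and the general description of them is through Kazhdan--Lusztig polynomials.

In this paper we give a closed answer for any number of factors of two kinds. In particular, we obtain the composition series at every reducibility point of the complementary series which start from a power of a Speh representation.

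To state the results, put $\nu=|\det|_F$ and fix an irreducible cuspidal representation $\rho$. For integers $x\le y$ write $[x,y]=\{\nu^x\rho,\dots,\nu^y\rho\}$, and put $[x,x-1]=\emptyset$. The irreducible representation attached to a multisegment $\m$ in the Zelevinsky classification is $Z(\m)$. Normalized parabolic induction is denoted by $\times$, and $\pi^a=\pi\times\dots\times\pi$ ($a$ factors). Consider essentially Speh representations
\[
u=Z(\m_u),\quad \m_u=\sum_{p=1}^n[x_p,y_p],\qquad\qquad
v=Z(\m_v),\quad \m_v=\sum_{k=1}^m[x'_k,y'_k].
\]
Here the segments are non-empty, and each of $(x_p)$, $(y_p)$, $(x'_k)$, $(y'_k)$ is an increasing sequence of consecutive integers. Put
\[
i_0=\max(0,\ x_n-x_1'+1,\ y_n-y_1'+1),\qquad i_1=\min(n,\ m,\ y_n-x_1'+2),\qquad j=i_1-i_0 .
\]
One has $j>0$ if and only if
\begin{equation}\label{strong}
x_1<x_1',\quad y_1<y_1',\quad x_n<x'_m,\quad y_n<y'_m,\quad x_1'\le y_n+1 .
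\end{equation}
By \cite{T2}, a product of powers of two essentially Speh representations is irreducible unless the pair, taken in a suitable order, has this form with $j>0$. So we assume that $j>0$.

\begin{definition}
For $i_0\le i\le i_1$ put
\begin{equation}\label{r}
\r_i=\sum_{p=1}^{n-i}[x_p,y_p]+\sum_{k=1}^{i}\Big([x_{n-i+k},y'_k]+[x'_k,y_{n-i+k}]\Big)+\sum_{k=i+1}^m[x'_k,y'_k].
\end{equation}
Let $z_i=Z(\r_{i_0+i})$ for $0\le i\le j$, and $z_i=0$ for other integers $i$. Let $\P(c,j)$ be the set of integer sequences $j\ge\lambda_1\ge\dots\ge\lambda_c\ge0$. For $\lambda\in\P(c,j)$ put
\[
\r(\lambda)=\r_{i_0+\lambda_1}+\dots+\r_{i_0+\lambda_c},\qquad L_\lambda=Z(\r(\lambda)).
\]
\end{definition}

The $\r_i$ are the multisegments of \cite{T3}, and $\r_{i_0}=\m_u+\m_v$. Note that the zero parts of $\lambda$ contribute to $\r(\lambda)$. We write $s_\lambda$ for the Schur polynomial and $\LR_{\lambda\mu}^\kappa$ for the Littlewood--Richardson coefficient.

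\begin{theorem}\label{main}
Let $a,b\ge0$ and $c=\min(a,b)$. For $\lambda\in\P(c,j)$ put
\[
L^{a,b}_\lambda=Z\big((a-c)\m_u+(b-c)\m_v+\r(\lambda)\big).
\]
\begin{enumerate}
\item These representations are pairwise inequivalent, and $L^{a,b}_\lambda\cong u^{a-c}\times v^{b-c}\times L_\lambda$.
\item They are exactly the composition factors of $u^a\times v^b$. The multiplicity of $L_\lambda^{a,b}$ is
\[
d_\lambda=\prod_{1\le p<r\le c}\frac{\lambda_p-\lambda_r+r-p}{r-p},
\]
the dimension of the irreducible representation of $GL(c,\mathbb C)$ with highest weight $\lambda$. The length of $u^a\times v^b$ is
\[
\prod_{1\le p\le r\le c}\frac{j+p+r-1}{p+r-1}.
\]
\item The representation $u^a\times v^b$ has a filtration whose successive quotients, read from one of its ends, are semisimple (possibly zero) representations $\Pi_0,\dots,\Pi_{abj}$ with
\[
\sum_d\,[\Pi_d:L^{a,b}_\lambda]\,\eta^d=s_\lambda\big(\eta^{|a-b|+1},\eta^{|a-b|+3},\dots,\eta^{a+b-1}\big).
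\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{ring}
Let $\lambda\in\P(c,j)$ and $\mu\in\P(c',j)$.
\begin{enumerate}
\item In the Grothendieck ring, $L_\lambda=\det\big(z_{\lambda_p-p+r}\big)_{1\le p,r\le c}$.
\item The representation $L_\lambda\times L_\mu$ is semisimple, and
\[
L_\lambda\times L_\mu\cong\bigoplus_{\kappa\in\P(c+c',j)}L_\kappa^{\oplus\LR^\kappa_{\lambda\mu}} .
\]
\end{enumerate}
\end{theorem}

Thus the composition factors $z_0,\dots,z_j$ of $u\times v$ multiply like the exterior powers of the standard representation of $GL(j,\mathbb C)$. Together, the two theorems decompose every product of $u$, $v$ and the $L_\lambda$. They also show that every Littlewood--Richardson coefficient is a multiplicity in a product of two irreducible representations.

For $a=b=1$, Theorem \ref{main}(2) is the formula proposed in \cite{T3}. That case is covered by \cite{Le1,G2}, but our proof does not use it. The smallest example with $j=2$ gives, as $z_1$, Leclerc's irreducible representation with reducible square \cite{Le2}. Further such representations are constructed in \cite{LM3}, and experimental decompositions of their squares are reported in \cite{La}. For $j=2$, Theorem \ref{ring}(1) is a Chebyshev formula of the kind proposed in \cite{ALS} for the Grassmannian $G(4,8)$. Schur functions are known to occur in canonical bases of affine type, through imaginary root vectors \cite{BCP}; here they occur in finite type $A$. We do not treat three or more different Speh representations.

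The starting point of the proof is Tadi\'c's determinantal formula. It exhibits $u$ and $v$ as the determinants of the diagonal blocks of one matrix, and the $z_i$ turn out to be the coefficients of a pencil of determinants. (Such pencils occur as exchange relations in \cite{GSV}.) The multiplicities then come from Cauchy's identity, provided that the determinants in Theorem \ref{ring}(1) are irreducible representations. This is the main point. For segments in general position we prove it with the dual canonical basis. An orthogonality argument determines the lowest order term of the relevant basis vectors, and a degree bound excludes all corrections. As in \cite{T3}, derivatives are used to pass from one position of the segments to another.

Section 2 fixes the notation and states the results that we quote. Section 3 contains the lemmas on quantum matrices, and Section 4 defines the determinants. Separated segments are treated in Section 5 and arbitrary segments in Section 6. Section 7 proves the statements on semisimplicity. Section 8 passes to the Langlands classification and gives an example.

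\section{Notation and preliminaries}

\subsection{The ring of representations}
Let $R$ be the Grothendieck ring of the finite length representations supported in $\{\nu^x\rho;\ x\in\Z\}$, graded by the cardinality of the cuspidal support. Put $t_{x,y}=Z([x,y])$ for $x\le y$, $t_{x,x-1}=1$, and $t_{x,y}=0$ for $y<x-1$. Then $R$ is the polynomial ring in the $t_{x,y}$ with $x\le y$. We write $t_\m$ for the monomial attached to $\m$.

A segment $[x,y]$ precedes $[x',y']$ if $x<x'\le y+1\le y'$. Replacing such pairs by their union and intersection generates an ordering $\m'<\m$. By \cite[7.1 and 8.4]{Z},
\begin{gather}
Z(\m)\in t_\m+\sum_{\m'<\m}\Z\,t_{\m'},\label{tri}\\
Z(\m+\m')\ \text{ is a composition factor of }\ Z(\m)\times Z(\m').\label{sum}
\end{gather}
If $(x_p)$ and $(y_p)$ are strictly increasing and $x_p\le y_p$, then by \cite{T1,LM1}
\begin{equation}\label{det}
Z\Big(\sum_p[x_p,y_p]\Big)=\det(t_{x_p,y_r}).
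\end{equation}

\subsection{Derivatives}
Let $\Der$ be the ring endomorphism of $R$ with $\Der(t_{x,y})=t_{x,y}+t_{x,y-1}$. Let $\partial_x$ be the derivation which sends $t_{x,y}$ to $t_{x+1,y}$ for all $y$ and kills the other generators. Let $\partial'_y$ be the derivation which sends $t_{x,y}$ to $t_{x,y-1}$ for all $x$ and kills the other generators. These formulas are also valid for the constants $t_{x,y}$ with $y<x$. The two derivations are given by Jacquet modules. We use the following facts.

\begin{itemize}
\item[(D1)] The homogeneous component of lowest degree of $\Der(Z(\m))$ is $Z(\m^-)$, where $\m^-$ is obtained by removing the end of every segment \cite[8.1]{Z}.
\item[(D2)] If $\pi$ is irreducible and $\partial_x^{k+1}\pi=0$, then $\partial_x^k\pi/k!$ is irreducible or zero.
\item[(D3)] Let $\D$ be a segment of $\m$ which begins at $x$. Assume one of the following.
\begin{itemize}
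\item No other segment of $\m$ begins at $x$ or $x+1$.
\item Exactly one segment $\G$ begins at $x+1$, and $\D$ does not precede $\G$. At most one further segment begins at $x$, and it precedes $\G$.
\end{itemize}
Then $\partial_xZ(\m)=Z(\m')$, where $\m'$ is obtained by removing the beginning of $\D$.
\end{itemize}
Statements (D2) and (D3) are contained in the rule of C.~Jantzen and A.~M\'inguez \cite{J,Mi}; see \cite[Section 5]{LM2}. They have mirror images for $\partial'_y$, with ends $y,y-1$ in place of beginnings $x,x+1$ and with the relation ``precedes'' reversed.

\subsection{Quantum matrices}
Let $\A=\Z[q^{\pm1/2}]$, with field of fractions $\K$. The $\A$-algebra $\O(N)$ has generators $g_{rs}$, $1\le r,s\le N$. For $r<r'$ and $s<s'$ the relations are
\begin{gather*}
g_{rs}g_{rs'}=q\,g_{rs'}g_{rs},\qquad g_{rs}g_{r's}=q\,g_{r's}g_{rs},\qquad g_{rs'}g_{r's}=g_{r's}g_{rs'},\\
g_{rs}g_{r's'}-g_{r's'}g_{rs}=(q-q^{-1})\,g_{rs'}g_{r's}.
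\end{gather*}
It is a bialgebra under matrix comultiplication. It becomes a Hopf algebra, with antipode $S$, once the central element $\det_q$ is inverted. We have $\K\otimes\O(N)=\bigoplus_\kappa W_\kappa$. Here $\kappa$ runs over the partitions with at most $N$ parts, and $W_\kappa$ is the space of matrix coefficients of the simple comodule $V_\kappa$. Characters and tensor products of the $V_\kappa$ are the classical ones \cite{PW}.

For a matrix $M=(m_{rs})$ of non-negative integers put
\[
g^M=q^{-e(M)/2}\prod g_{rs}^{m_{rs}},\qquad e(M)=\sum_r\sum_{s<s'}m_{rs}m_{rs'}+\sum_s\sum_{r<r'}m_{rs}m_{r's},
\]
with the product in lexicographic order. These monomials form a basis. They are ordered like multisegments: moving two units from $(r,s),(r',s')$ to $(r,s'),(r',s)$, where $r<r'$ and $s<s'$, makes $M$ smaller. The bar involution is the anti-automorphism which fixes the $g_{rs}$ and inverts $q^{1/2}$. It satisfies $\overline{g^M}\in g^M+\sum_{M'<M}\A g^{M'}$. The dual canonical basis consists of the unique bar-invariant elements
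\[
B_M\in g^M+\sum_{M'<M}q\Z[q]\,g^{M'}.
\]
We need two of its properties.

\begin{itemize}
\item[(Q1)] Let $x_1<\dots<x_N\le y_1<\dots<y_N$. The specialization $q^{1/2}\mapsto1$, $g_{rs}\mapsto t_{x_r,y_s}$ sends $B_M$ to $Z(\sum m_{rs}[x_r,y_s])$.
\item[(Q2)] Let $U_q(\mathfrak{gl}_N)$ act on $\K\otimes\O(N)$, either on the rows or on the columns. Take a standard Levi subalgebra, and a set of its dominant weights which is closed under passing to smaller dominant weights. The sum of the isotypic components with highest weights in this set is spanned by some of the $B_M$. The specializations of these $B_M$ span the corresponding sum in $\Q[g_{rs}]$.
\end{itemize}
Property (Q1) is Zelevinsky's $p$-adic Kazhdan--Lusztig conjecture, proved by V.~Ginzburg, in the form given in \cite[Sections 2 and 3]{LNT}. The theory of types \cite{BK} carries it to arbitrary $\rho$. For (Q2), the $B_M$ are dual to Lusztig's canonical basis of tensor products of symmetric powers \cite{Br}. So (Q2) is the dual of \cite[27.1.8]{Lu}.

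\section{Some lemmas on quantum matrices}

\subsection{Orthogonality}
Define a symmetric bilinear form on $\K\otimes\O(N)$ by
\[
(g^M,g^{M'})=\delta_{M,M'}\prod_{r,s}\prod_{k=1}^{m_{rs}}(1+q^2+\dots+q^{2k-2}).
\]

\begin{lemma}\label{orth}
The spaces $W_\kappa$ are mutually orthogonal.
\end{lemma}

\begin{proof}
The $W_\kappa$ are the isotypic components for the action on columns. We normalize the generators of this action as follows. The operator $e_s$ sends $g_{r,s+1}$ to $g_{rs}$, and $f_s$ does the reverse. The operator $k_s$ multiplies $g_{rs}$ by $q^{1/2}$ and $g_{r,s+1}$ by $q^{-1/2}$. Both $\phi=e_s$ and $\phi=f_s$ have coproduct $\phi\otimes k_s^{-1}+k_s\otimes\phi$.

Suppose that $M$ has a single non-zero row $(m_1,\dots,m_N)$. Then $e_s$ and $f_s$ move one unit between $m_s$ and $m_{s+1}$, and multiply by the quantum integers $[m_{s+1}]$ and $[m_s]$ respectively. So they are adjoint for the form in which these monomials are orthogonal with $\langle g^M,g^M\rangle=\prod_s[m_s]!$.

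The whole algebra is the tensor product of the algebras of its rows. By the shape of the coproduct, $e_s$ and $f_s$ are adjoint for the product form too. Hence the $W_\kappa$ are orthogonal for the product form. If $M$ has column sums $c_s$, then
\[
\langle g^M,g^M\rangle=q^{-\sum_s\sum_{r<r'}m_{rs}m_{r's}}\prod_{r,s}[m_{rs}]!=q^{-\sum_s\binom{c_s}2}\,(g^M,g^M).
\]
Each $W_\kappa$ is graded by the column sums, and the lemma follows.
\end{proof}

\subsection{Blocks}
Now let $N=2n$. Divide $G=(g_{rs})$ into $n\times n$ blocks $G_{11},G_{12},G_{21},G_{22}$. They generate subalgebras $\O_{11},\O_{12},\O_{21},\O_{22}$, each isomorphic to $\O(n)$. The monomial $g^M$ is the product of the four block monomials in this order, times a power of $q^{1/2}$. That power depends only on the row and column sums of the blocks of $M$. So multiplication identifies $\O_{11}\otimes\O_{12}\otimes\O_{21}\otimes\O_{22}$ with $\O(2n)$.

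Setting the off-diagonal blocks to zero in one factor of the comultiplication gives a left and a right coaction of $\O(n)\otimes\O(n)$ on $\O(2n)$. They are algebra homomorphisms, and they preserve the four subalgebras. We say that they act on the rows and on the columns.

Working over $\K$, and viewing $W_\kappa$ inside $\O_{12}$, put
\[
\U_\kappa=\O_{11}\,W_\kappa\,\O_{21}\,\O_{22},\qquad J_d=\bigoplus_{|\kappa|\ge d}\U_\kappa .
\]

\begin{lemma}\label{blocks}
The spaces $\U_\kappa$ are mutually orthogonal. Each $J_d$ is a bar-stable ideal, and $\overline{\U_\kappa}\subseteq\U_\kappa+J_{|\kappa|+1}$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{orth} and the factorization of $g^M$, since $W_\kappa$ is graded by row and column sums.

In the last defining relation, $g_{rs'}g_{r's}$ has at least as many letters from $G_{12}$ as $g_{rs}g_{r's'}$. Hence $J_d$ is the span of all words with at least $d$ letters from $G_{12}$. So it is a bar-stable ideal, and $J_dJ_1\subseteq J_{d+1}$.

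The bar involution of $\O(n)$ respects the comultiplication and the weights, so it preserves $W_\kappa$. Two blocks in the same row or column generate a subalgebra which is their product in either order. Moreover $\O_{11}W_\kappa=W_\kappa\O_{11}$, because both sides are the same isotypic component of $\O_{11}\O_{12}$ for the coaction on the last $n$ columns. Using the first $n$ rows, we get $\O_{22}W_\kappa=W_\kappa\O_{22}$. Finally, $\O_{12}$ commutes with $\O_{21}$, and $\O_{11}$ commutes with $\O_{22}$ modulo $J_1$. Therefore, modulo $J_{|\kappa|+1}$,
\[
\overline{\U_\kappa}=\O_{22}\O_{21}W_\kappa\O_{11}=\O_{22}\O_{11}\O_{21}W_\kappa\equiv\O_{11}\O_{22}\O_{21}W_\kappa=\U_\kappa.\qedhere
\]
\end{proof}

\subsection{Semi-invariants}
Fix $a,b\ge0$ and put $c=\min(a,b)$. Let $\I\subseteq\O(2n)$ be the $\A$-module of elements which transform by $\det_q^a\otimes\det_q^b$ under both coactions. For a matrix $H$, we write $s_\kappa(H)$ for the Schur polynomial of its eigenvalues.

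\begin{lemma}\label{P}
The module $\I$ has an $\A$-basis of elements $P_\kappa\in\U_\kappa$, $\kappa\in\P(n,c)$, whose specializations at $q^{1/2}=1$ are
\[
(\det G_{11})^a(\det G_{22})^b\,s_\kappa(H),\qquad H=G_{11}^{-1}G_{12}G_{22}^{-1}G_{21}.
\]
\end{lemma}

\begin{proof}
Decompose all four blocks into spaces of matrix coefficients. A tensor product of two simple comodules contains $\det_q^a$ only if one of them is the dual of the other twisted by $\det_q^a$, and then it contains it once. Suppose that the block $12$ has type $V_\kappa$. For a semi-invariant, the blocks $11$, $21$, $22$ must then have types
\[
V_\kappa^*\otimes{\det}_q^a,\qquad V_\kappa,\qquad V_\kappa^*\otimes{\det}_q^b.
\]
These are polynomial exactly when $\kappa_1\le c$. So $\K\otimes\I$ is a direct sum of lines, one in each $\U_\kappa$ with $\kappa\in\P(n,c)$.

Choose an $\A$-form of $V_\kappa$ with a basis of weight vectors. Let $D_{\alpha\beta}\in\O(n)$ be its matrix coefficients, and put $E_{\alpha\beta}=S(D_{\beta\alpha})$. The elements $\det_q^aE_{\alpha\beta}$ and $\det_q^bE_{\alpha\beta}$ lie in $\K\otimes\O(n)$ and in $\O(n)[\det_q^{-1}]$. They therefore lie in $\O(n)$, since the leading coefficient of $\det_q$ is a unit.

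There are powers $\theta_\alpha$ of $q$ with $S^2(D_{\alpha\beta})=\theta_\alpha\theta_\beta^{-1}D_{\alpha\beta}$. The antipode axioms for $S$ and $S^{-1}$ give
\begin{alignat*}{2}
\sum_\gamma E_{\gamma\alpha}D_{\gamma\beta}&=\delta_{\alpha\beta},&\qquad
\sum_\gamma \theta_\gamma D_{\gamma\alpha}E_{\gamma\beta}&=\theta_\alpha\delta_{\alpha\beta},\\
\sum_\gamma \theta_\gamma^{-1}E_{\alpha\gamma}D_{\beta\gamma}&=\theta_\alpha^{-1}\delta_{\alpha\beta},&\qquad
\sum_\gamma D_{\alpha\gamma}E_{\beta\gamma}&=\delta_{\alpha\beta}.
\end{alignat*}
In $\O_{11}\otimes\O_{12}\otimes\O_{21}\otimes\O_{22}$ define
\[
P_\kappa=\sum_{\alpha,\beta,\alpha',\beta'}\theta_{\alpha'}\theta_\beta^{-1}\;{\det}_q^aE_{\alpha\beta}\otimes D_{\alpha\beta'}\otimes D_{\alpha'\beta}\otimes{\det}_q^bE_{\alpha'\beta'} .
\]
The first two identities show that $P_\kappa$ is semi-invariant for the rows. The last two show the same for the columns. Its specialization is visibly the stated trace.

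Apply the counit to the blocks $11$, $21$, $22$, and the homomorphism $g_{rs}\mapsto\delta_{rs}\xi_r$ to the block $12$. This is an $\A$-linear map $\O(2n)\to\A[\xi_1,\dots,\xi_n]$, and it sends $P_\kappa$ to $s_\kappa(\xi_1,\dots,\xi_n)$. Hence $P_\kappa\ne0$. The Schur polynomials form a basis of the symmetric polynomials over $\A$. So a $\K$-linear combination of the $P_\kappa$ which lies in $\O(2n)$ has its coefficients in $\A$.
\end{proof}

\subsection{The lowest order term}

\begin{proposition}\label{pure}
The vectors of the dual canonical basis which lie in $\I$ form a basis of $\I$. They can be labelled $B_\kappa$, $\kappa\in\P(n,c)$, so that
\[
B_\kappa\in\A^\times P_\kappa+\sum_{|\mu|>|\kappa|}\A P_\mu .
\]
\end{proposition}

\begin{proof}
The first claim is (Q2), applied to the rows and to the columns. Let $B_M\in\I$, and write $B_M=\sum f_\kappa$ with $f_\kappa\in\A P_\kappa$. By Lemma \ref{blocks},
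\[
\sum_\kappa(f_\kappa,f_\kappa)=(B_M,B_M)\in1+q\Z[q].
\]
Coordinates will refer to the monomial basis. If $q^{k/2}$ is the lowest power in the coordinates of some $f\neq0$, then the lowest term of $(f,f)$ is a positive integer times $q^k$. Hence all the $f_\kappa$ have coordinates in $\Z[q^{1/2}]$, and exactly one of them is non-zero modulo $q^{1/2}$. That one is congruent to $g^M$.

Let $d$ be the least value of $|\kappa|$ with $f_\kappa\ne0$, and take any such $\kappa$ of size $d$. Since $B_M$ is bar-invariant, Lemma \ref{blocks} gives $\overline{f_\kappa}\equiv f_\kappa$ modulo $J_{d+1}$. So the coordinate of a maximal monomial of $f_\kappa$ is bar-invariant. It lies in $\Z[q^{1/2}]$, hence it is a non-zero integer. Thus $f_\kappa$ is the exceptional summand, and $\kappa$ is unique.

Now $f_\kappa$ is the whole part of $B_M$ of degree $d$ in $G_{12}$. So it contains $g^M$ with coordinate $1$, and therefore $f_\kappa\in\A^\times P_\kappa$. At most one unit multiple of $P_\kappa$ is congruent to a monomial modulo $q^{1/2}$. Hence $\kappa$ determines $M$. Comparing ranks, we see that $M\mapsto\kappa$ is a bijection.
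\end{proof}

\section{Definition of the determinants}

A \emph{frame} $\F$ consists of strictly increasing integer sequences $(x_p)$, $(y_p)$ of length $n$ and $(x'_k)$, $(y'_k)$ of length $m$. In a frame the terms need not be consecutive. Put
\[
G_{11}=(t_{x_p,y_r}),\quad G_{12}=(t_{x_p,y'_l}),\quad G_{21}=(t_{x'_k,y_r}),\quad G_{22}=(t_{x'_k,y'_l}),
\]
and $u=\det G_{11}$, $v=\det G_{22}$. By \eqref{det} this agrees with the notation of the introduction. Define $w_i\in R$ by
\begin{equation}\label{pencil}
w(\xi)=\sum_iw_i\xi^i=\det\begin{pmatrix}G_{11}&G_{12}\\(1-\xi)G_{21}&G_{22}\end{pmatrix}.
\end{equation}
Then $w(1)=uv$, and $w_i=0$ unless $0\le i\le\min(n,m)$. For $a,b\ge0$, $c=\min(a,b)$ and a partition $\lambda$ with at most $c$ parts, put
\[
Y_\lambda=Y^{a,b}_\lambda=u^{a-c}\,v^{b-c}\det\big(w_{\lambda_p-p+r}\big)_{1\le p,r\le c}.
\]

\begin{definition}
A frame is \emph{good} if every $Y_\lambda^{a,b}$ is an irreducible representation or zero.
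\end{definition}

We recall some identities from \cite[Chapter I]{Mac}. Let $h(\xi)=\sum h_i\xi^i$ be a polynomial over a commutative ring. For $\lambda$ with $c$ parts, zero parts allowed, write $h_{[\lambda]}=\det(h_{\lambda_p-p+r})_{1\le p,r\le c}$. Cauchy's identity is
\begin{equation}\label{cauchy}
h(\xi_1)\cdots h(\xi_c)=\sum_\lambda s_\lambda(\xi_1,\dots,\xi_c)\,h_{[\lambda]} .
\end{equation}
Taking the coefficient of a monomial, and splitting the variables into two groups, one gets
\begin{equation}\label{kostka}
h_{\mu_1}\cdots h_{\mu_c}=\sum_{\lambda\ge\mu}K_{\lambda\mu}\,h_{[\lambda]},\qquad\qquad
h_{[\lambda]}\,h_{[\mu]}=\sum_\kappa\LR^\kappa_{\lambda\mu}\,h_{[\kappa]} .
\end{equation}
Here $K_{\lambda\mu}$ are the Kostka numbers and $\ge$ is the dominance order. In the second formula, the number of parts of $\kappa$ is the sum of those of $\lambda$ and $\mu$. With $h=w$ and $\xi_p=1$, identity \eqref{cauchy} gives
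\begin{equation}\label{expand}
u^av^b=\sum_\lambda d_\lambda Y_\lambda .
\end{equation}

\section{Composition series -- separated segments}

A frame is \emph{separated} if
\[
x_1<\dots<x_n<x'_1<\dots<x'_m\le y_1<\dots<y_n<y'_1<\dots<y'_m .
\]

\begin{proposition}\label{square}
A separated frame with $n=m$ is good. For such a frame, $Y_\lambda\ne0$ whenever $\lambda_1\le n$.
\end{proposition}

\begin{proof}
The entries of the matrix $G$ of the frame are algebraically independent. We identify them with the specializations of the $g_{rs}$. In this proof $B_\kappa$ and $P_\kappa$ denote specializations. Each of these two families is a basis of the space $\I_1$ of semi-invariants in $\Q[g_{rs}]$. By (Q1), the $B_\kappa$ are distinct irreducible representations.

From \eqref{pencil} we get
\[
w(\xi)=\det G\cdot\det(1+\xi C),\qquad C=-(G^{-1})_{12}G_{21}=(1-H)^{-1}H,\qquad\det G=uv\det(1-H).
\]
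Let $\kappa\in\P(n,c)$, and let $\kappa'$ be the transposed partition. The dual Jacobi--Trudi formula gives
\begin{equation}\label{Y}
Y_{\kappa'}=u^{a-c}v^{b-c}(\det G)^c\,s_\kappa(C).
\end{equation}
This polynomial lies in $\I_1$. Its term of lowest degree in $G_{12}$ is $u^av^bs_\kappa(H)=P_\kappa$. So the $Y_{\kappa'}$ form a basis of $\I_1$, and Proposition \ref{pure} gives
\begin{equation}\label{lower}
B_\kappa\in\pm Y_{\kappa'}+\sum_{|\mu|>|\kappa|}\Q\,Y_{\mu'} .
\end{equation}

We now bound $B_\kappa$ from the other side. For $f\in\I_1$, let $\deg f$ be the degree of
$f\left(\left(\begin{smallmatrix}1&X\\0&1\end{smallmatrix}\right)G\right)$
in the entries of the $n\times n$ matrix $X$. This substitution fixes $v$ and $\det G$. It turns $u$ into a polynomial of degree $n$ in $X$, and it turns $C$ into $C+(G^{-1})_{11}XG_{21}$. The polynomials $s_\mu\big((G^{-1})_{11}XG_{21}\big)$ are linearly independent and homogeneous of degree $|\mu|$ in $X$. So \eqref{Y} shows that the space
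\[
\I_{\le d}=\{f\in\I_1;\ \deg f\le n(a-c)+d\}
\]
is spanned by the $Y_{\mu'}$ with $|\mu|\le d$.

On the other hand, let $\mathfrak{gl}_{2n}$ act on the rows, and grade polynomials by their degree in the last $n$ rows. In an irreducible submodule with highest weight $\theta$, the top degree is $\theta_1+\dots+\theta_n$. The operators which arise from $X$ raise the degree by one, and their common kernel in this submodule is its top degree part. So a non-zero $f\in\I_1$ of isotypic type $\theta$ has
\[
\deg f=\theta_1+\dots+\theta_n-nb .
\]
This function of $\theta$ is monotone for the dominance order. By (Q2), $\I_{\le d}$ is therefore spanned by some of the $B_\kappa$.

By \eqref{lower}, $B_\kappa\in\I_{\le d}$ forces $|\kappa|\le d$. Counting dimensions, we see that $\I_{\le d}$ contains all the $B_\kappa$ with $|\kappa|\le d$. Taking $d=|\kappa|$ in \eqref{lower}, we get $B_\kappa=\pm Y_{\kappa'}$. By \eqref{det}, the left side of \eqref{expand} is a representation, and $d_{\kappa'}>0$. So all the signs are $+$. Finally, $Y_\lambda=0$ if $\lambda_1>n$, since the first row of the determinant vanishes.
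\end{proof}

To reach other frames we use two kinds of \emph{moves}. In the first, we take a term $x$ of one of the sequences $(x_p)$, $(x'_k)$ and replace it by $x+1$. We require that $x+1$ is not a term of the same sequence. We also require that if $x$ is a term of the other sequence, then so is $x+1$. A move of the second kind replaces a term $y$ of $(y_p)$ or $(y'_k)$ by $y-1$, under the mirror conditions.

\begin{lemma}\label{move}
A move carries a good frame to a good frame. The new $w_i$ is $\partial_xw_i$ for a move of the first kind, and $\partial'_yw_i$ for a move of the second kind.
\end{lemma}

\begin{proof}
Suppose that we move $x=x_p$, and mark the objects of the new frame by a hat. The derivation $\partial_x$ acts on the determinant \eqref{pencil} row by row. A lower row with index $x$ contributes zero, because it becomes equal to the next lower row. Hence
\[
\partial_xw_i=\hat w_i,\qquad\partial_xu=\hat u,\qquad\partial_x\hat w_i=\partial_x\hat u=\partial_xv=0,\qquad\hat v=v .
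\]
The element $Y_\lambda$ is homogeneous of degree $a$ in $u$ and the $w_i$ taken together. So $\partial_x^aY_\lambda=a!\,\hat Y_\lambda$ and $\partial_x^{a+1}Y_\lambda=0$. Now apply (D2). The other three cases are the same, with $b$ in place of $a$ when a primed term is moved.
\end{proof}

Formula \eqref{r} defines a multisegment $\r_i$ for any frame with $x_n,x'_m\le y_1,y_1'$ and any $0\le i\le\min(n,m)$.

\begin{proposition}\label{sep}
A separated frame with $y_1-x'_m\ge|n-m|$ is good, and $w_i=Z(\r_i)$ for $0\le i\le\min(n,m)$.
\end{proposition}

\begin{proof}
We prove goodness by induction on $|n-m|$, starting from Proposition \ref{square}. If $n<m$, adjoin the terms $x_0=x_1-1$ and $y_0=y_1-1$. The enlarged frame is good by induction. Lower $y_0$ by moves until it equals $x_0-1$. The first column in \eqref{pencil} is then $(1,0,\dots,0)^t$, so $u$, $v$ and $w(\xi)$ are those of the given frame. If $n>m$, adjoin $x'_{m+1}=x'_m+1$ and $y'_{m+1}=y'_m+1$, and raise $x'_{m+1}$ to $y'_{m+1}+1$ in the same way.

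For a permutation $\sigma$ of $n+m$ letters, let $\m_\sigma$ be the multisegment of the corresponding term of $\det G$. Let $d(\sigma)$ be the number of its factors from $G_{21}$. Then
\[
w_i=(-1)^i\sum_\sigma\operatorname{sgn}(\sigma)\binom{d(\sigma)}i\,t_{\m_\sigma}.
\]
We have $\r_i=\m_{\sigma_i}$, where $d(\sigma_i)=i$ and $\sigma_i$ has $i^2$ inversions. So $t_{\r_i}$ occurs in $w_i$. Since $w_i=Y^{1,1}_{(i)}$ is irreducible, \eqref{tri} gives $w_i=Z(\m_\sigma)$ for some $\sigma$ with $d(\sigma)\ge i$ and $\r_i\le\m_\sigma$. This $\sigma$ has at least $i^2$ inversions. Passing to a smaller multisegment strictly increases the number of inversions. Hence $\m_\sigma=\r_i$.
\end{proof}

\section{Composition series -- arbitrary segments}

We return to the essentially Speh representations $u$ and $v$ of the introduction. Let $\F$ be their frame. It satisfies \eqref{strong}.

\begin{proposition}\label{general}
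The frame $\F$ is good, and $w(\xi)=\xi^{i_0}\sum_{i=0}^jz_i\xi^i$.
\end{proposition}

\begin{proof}
If $x_p=x'_k$, the difference of the two corresponding rows in \eqref{pencil} is divisible by $\xi$. The same holds for two columns with $y_p=y'_k$. So $\xi^{i_0}$ divides $w(\xi)$.

Fix $i$ with $i_0\le i\le\min(n,m)$. Then $x_n-i<x'_1$ and $y_n-i<y'_1$. Consequently $x_{n-i+k}\le x'_k$ for $1\le k\le i$, and
\begin{equation}\label{ineq}
x_p\ge x'_k\ \text{ or }\ y_p\ge y'_k\quad\Longrightarrow\quad p\ge n-i+k .
\end{equation}

Let $\F_l$ be obtained from $\F$ by adding $l$ to all the $y_p$ and $y'_k$. Take $l$ large. Starting from $\F_l$, subtract a large integer from all the $x_p$, and add it to all the $y'_k$. This gives a frame to which Proposition \ref{sep} applies. We go back from that frame to $\F$ in three steps. In the first two steps we show that the frame stays good and that the equality $w_i=Z(\r_i)$ persists.

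\emph{Step 1.} Raise $x_n,x_{n-1},\dots,x_1$ by one, in this order, and repeat until they have their original values. These are moves: the term being raised is smaller than $x'_m$, and the $x'_k$ are consecutive. So goodness is preserved.

Consider the move which raises $x_p$ from $x$ to $x+1$. Let $\D$ be the segment of $\r_i$ which begins with this term. If $x+1$ is not among the $x'_k$, then neither is $x$, and the first case of (D3) applies. Otherwise $x+1=x'_k$, and \eqref{ineq} gives $p>n-i$ and $k\le i$. Then $\D$ ends at $y'_{p-n+i}$, while the only segment which begins at $x+1$ is $\G=[x'_k,y_{n-i+k}]$. At this stage every $y'$ is larger than every $y$, so $\D$ does not precede $\G$. If $k>1$, there is one further segment which begins at $x$, namely $[x'_{k-1},y_{n-i+k-1}]$, and it precedes $\G$. So the second case of (D3) applies. In both cases $\partial_xZ(\r_i)$ is $Z(\r_i)$ of the new frame.

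\emph{Step 2.} Lower $y'_1,\dots,y'_m$ by one, in this order, and repeat until the frame is $\F_l$. These are moves, since the term being lowered is larger than $y_1$.

Consider the move which lowers $y'_k$ from $y$ to $y-1$. Let $\D$ be the segment of $\r_i$ which ends with this term. If $y-1$ is not among the $y_p$, then neither is $y$, and the first case of the mirror image of (D3) applies. Otherwise $y-1=y_p$, and \eqref{ineq} gives $p=n-i+k'$ with $k\le k'\le i$. Then $\D=[x_{n-i+k},y]$, and the only segment which ends at $y-1$ is $\G=[x'_{k'},y_p]$. Since $x'_{k'}\ge x_{n-i+k}$, the segment $\G$ does not precede $\D$. If $p<n$, there is one further segment which ends at $y$, namely $[x'_{k'+1},y_{p+1}]$, and $\G$ precedes it. So the second case applies, and again $w_i=Z(\r_i)$ in the new frame.

\emph{Step 3.} We pass from $\F_l$ to $\F_{l-1}$, for $l\ge1$. The element $Y_\lambda$ is homogeneous in $R$. It is also a homogeneous polynomial of degree $N=an+bm$ in the matrix entries. So $\Der$ lowers its degree by at most $N$, and the component where the degree drops by exactly $N$ is $Y_\lambda$ of $\F_{l-1}$. Suppose that $Y_\lambda=Z(\m)$. By (D1), this component is $Z(\m^-)$ if $\m$ has $N$ non-empty segments, and it is zero otherwise. Hence $\F$ is good.

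Apply this to $w_i$. For the frame $\F_l$, the $i$ segments of the form $[x'_k,y_{n-i+k}]$ have length $l+(y_n-x'_1+2)-i$, where $y_n$ has its value in $\F$. The other segments of $\r_i$ are non-empty for all $l\ge0$. So for $\F$ we get $w_i=Z(\r_i)$ if $i\le y_n-x'_1+2$, and $w_i=0$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1),(2) and Theorem \ref{ring}(1)]
For $\lambda\in\P(c,j)$ put $X_\lambda=u^{a-c}v^{b-c}z_{[\lambda]}$. By Proposition \ref{general}, this is $Y_{\lambda+(i_0,\dots,i_0)}$, so it is irreducible or zero. If $\lambda_1>j$, then $z_{[\lambda]}=0$.

For $i>i_0$, the longest segments of $\r_i$ are the $[x_{n-i+k},y'_k]$. They are longer than the segments of $\r_{i_0}=\m_u+\m_v$, and their length increases with $i$. So $\r_{i_0},\dots,\r_{i_1}$ are linearly independent. Hence the $L_\mu^{a,b}$, $\mu\in\P(c,j)$, are pairwise inequivalent.

By \eqref{sum}, $L^{a,b}_\mu$ is a composition factor of
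\[
u^{a-c}v^{b-c}z_{\mu_1}\cdots z_{\mu_c}=\sum_{\lambda\ge\mu}K_{\lambda\mu}X_\lambda .
\]
So $L_\mu^{a,b}=X_{\phi(\mu)}$ for some $\phi(\mu)\ge\mu$. The map $\phi$ is an injection of the finite poset $\P(c,j)$ into itself, and therefore it is the identity. Thus $L^{a,b}_\lambda=X_\lambda$. For $a=b$ this is Theorem \ref{ring}(1), and in general it gives Theorem \ref{main}(1).

Since $uv=\sum z_i$, identity \eqref{cauchy} gives $u^av^b=\sum_\lambda d_\lambda L_\lambda^{a,b}$. The sum of the $d_\lambda$ over $\P(c,j)$ is the number of symmetric plane partitions in a $c\times c\times j$ box. It is given by the stated product \cite[I.5]{Mac}.
\end{proof}

By \eqref{kostka}, we also know now that Theorem \ref{ring}(2) holds in $R$.

\section{Filtrations with semisimple layers}

We use the graded version of $R$. By the theory of types \cite{BK} and the isomorphism of \cite{BKl,Ro}, our representations are modules over quiver Hecke algebras of type $A$, and induction corresponds to convolution; see \cite{G3}. By \cite{VV}, these algebras are graded Morita equivalent to non-negatively graded algebras which are semisimple in degree zero. After the usual twist of the product by powers of $q^{1/2}$, this gives an $\A$-algebra $(R_q,*)$ with the following properties (compare \cite[Section 4]{KKKO}).

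\begin{itemize}
\item[(G1)] The irreducible representations form a basis of $R_q$. The structure constants have non-negative coefficients, and at $q^{1/2}=1$ they are those of $R$.
\item[(G2)] Inverting $q^{1/2}$ and fixing the irreducible representations defines an anti-automorphism, again called bar.
\item[(G3)] Let $\pi_1,\dots,\pi_k$ be irreducible, and write $\pi_1*\dots*\pi_k=\sum_dq^d\sigma_d$ with $\sigma_d\in R$. Then $\pi_1\times\dots\times\pi_k$ has a filtration with semisimple quotients of classes $\sigma_d$, arranged in the order of $d$.
\end{itemize}
In particular, if $\pi\times\pi'$ is irreducible, then $\pi*\pi'=q^d(\pi\times\pi')$ and $\pi'*\pi=q^{-d}(\pi\times\pi')$ for some $d$. By Theorem \ref{main}(1), this applies to $u\times L_\lambda$ and to $v\times L_\lambda$.

\begin{lemma}\label{comm}
The $z_i$ commute in $R_q$. There are $\gamma$ and $\epsilon\ne0$ such that, with $\gamma_i=\gamma+i\epsilon$,
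\[
u*v=\sum_iq^{\gamma_i}z_i,\qquad u*z_i=q^{2\gamma_i}z_i*u,\qquad z_i*v=q^{2\gamma_i}v*z_i .
\]
\end{lemma}

\begin{proof}
Since $u\times v$ is multiplicity free, $u*v=\sum q^{\gamma_i}z_i$ and $v*u=\sum q^{-\gamma_i}z_i$ for some $\gamma_i$. Compare the coefficients in $u*(v*u)=(u*v)*u$, and in $v*(u*v)=(v*u)*v$. This gives the two commutation relations.

It follows that $u*v$ commutes with each $z_k$, that is, $\sum_iq^{\gamma_i}[z_i,z_k]=0$. The commutator $[z_i,z_k]$ involves only the $L_\lambda$ with $|\lambda|=i+k$. So each commutator vanishes.

The representations $u\times L_\lambda$ are irreducible and distinct. So each constituent $L_\lambda$ of $z_i*z_k$ satisfies $u*L_\lambda=q^{2\gamma_i+2\gamma_k}L_\lambda*u$. For $0<i<j$, the representation $L_{(i+1,i-1)}$ occurs both in $z_i*z_i$ and in $z_{i+1}*z_{i-1}$. Hence $2\gamma_i=\gamma_{i-1}+\gamma_{i+1}$, and $\gamma_i=\gamma+i\epsilon$.

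If $\epsilon=0$, then $u\times v$ is semisimple of length $j+1\ge2$ by (G3). This is impossible, since a product of two ladder representations has irreducible socle \cite{LM2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ring}(2) and Theorem \ref{main}(3)]
We first show, by induction on $c$, that $L_\lambda=z_{[\lambda]}$ holds in $R_q$ for $\lambda\in\P(c,j)$. Assume this for $c$. Then $z_i*L_\lambda$ is bar-invariant, because the $z_i$ commute. At $q^{1/2}=1$ it is multiplicity free, by Pieri's rule. By (G1), all its non-zero coefficients are then equal to $1$. So Pieri's rule holds in $R_q$ without powers of $q$. Hence $z_{\mu_1}*\dots*z_{\mu_{c+1}}=\sum K_{\lambda\mu}L_\lambda$. Inverting the Kostka matrix gives the claim for $c+1$.

Now \eqref{kostka} gives $L_\lambda*L_\mu=\sum\LR_{\lambda\mu}^\kappa L_\kappa$ in $R_q$. By (G3), $L_\lambda\times L_\mu$ is semisimple. This proves Theorem \ref{ring}(2).

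Put $\eta=q^\epsilon$ and $z(\xi)=\sum z_i\xi^i$. Write $\doteq$ for equality up to a power of $q^{1/2}$ which does not depend on $\lambda$. By Lemma \ref{comm}, $u*v\doteq z(\eta)$ and $u*z(\xi)\doteq z(\eta^2\xi)*u$. So \eqref{cauchy} gives
\[
u^{*c}*v^{*c}\doteq z(\eta)*z(\eta^3)*\dots*z(\eta^{2c-1})=\sum_\lambda s_\lambda(\eta,\eta^3,\dots,\eta^{2c-1})\,L_\lambda .
\]
Let $r=|a-b|$. The commutation relations give $u^{*r}*L_\lambda\doteq\eta^{2r|\lambda|}L_\lambda*u^{*r}$. If $a\ge b$, it follows that $u^{*r}*L_\lambda\doteq\eta^{r|\lambda|}L_\lambda^{a,b}$. If $a\le b$, we get $L_\lambda*v^{*r}\doteq\eta^{r|\lambda|}L_\lambda^{a,b}$ in the same way. In both cases
\[
u^{*a}*v^{*b}\doteq\sum_\lambda s_\lambda(\eta^{r+1},\eta^{r+3},\dots,\eta^{a+b-1})\,L_\lambda^{a,b}.
\]
The exponents of $\eta$ lie between $0$ and $abj$. Now (G3) gives Theorem \ref{main}(3).
\end{proof}

\section{Passage to the Langlands classification}

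Let $L(\m)$ be the irreducible representation attached to $\m$ in the Langlands classification. The Zelevinsky involution is a ring automorphism of $R$ which sends $Z(\m)$ to $L(\m)$; see \cite[Section 9]{T3}. So all our identities in $R$ remain true when $Z$ is replaced by $L$ throughout. For complementary series this gives the following.

\begin{corollary}
Let $\sigma=u(\delta(\D),n)$ be the Speh representation attached to a segment $\D$ of cardinality $d$, and let $\pi=\sigma^a$ with $a\ge1$. For $k\geq0$, the representation $\nu^{-k/2}\pi\times\nu^{k/2}\pi$ reduces exactly when $k$ is an integer with $0<k<n+d$. In that case put
\[
j=\min(n,\ d,\ k,\ n+d-k),
\]
and form the $\r_i$ from the Langlands parameters of $\nu^{-k/2}\sigma$ and $\nu^{k/2}\sigma$. Then the composition factors are the $L(\r(\lambda))$, $\lambda\in\P(a,j)$, with multiplicities $d_\lambda$.
\end{corollary}

\begin{proof}
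For integral $k$ we have $x'_p=x_p+k$ and $y'_p=y_p+k$. So $i_0=\max(0,n-k)$ and $i_1=\min(n,n+d-k)$, and Theorem \ref{main} applies when $0<k<n+d$. In the remaining cases the representation is irreducible by \cite{T2}.
\end{proof}

\begin{corollary}
The product $L_\lambda\times L_\mu$ is irreducible if and only if one of $\lambda,\mu$ has all its parts in $\{0,j\}$. In particular, $z_i\times z_i$ is reducible for $0<i<j$.
\end{corollary}

\begin{proof}
Transposing all three partitions preserves $\LR^\kappa_{\lambda\mu}$. So $L_\lambda\times L_\mu$ decomposes like the tensor product of the representations of $GL(j,\mathbb C)$ with highest weights $\lambda'$ and $\mu'$. Such a tensor product is irreducible exactly when one factor is one-dimensional.
\end{proof}

\subsection*{Example}
Take $u=Z([1,2]+[2,3])$ and $v=Z([3,4]+[4,5])$. Then $j=2$, and
\[
z_0=Z(\m_u+\m_v),\qquad z_1=Z([1,2]+[2,4]+[3,3]+[4,5]),\qquad z_2=Z([1,4]+[2,5]).
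\]
Here $z_1$ is the representation of \cite{Le2}, and $z_1\times z_1\cong L_{(1,1)}\oplus(z_0\times z_2)$. The representations attached to the multiples of its multisegment are given by
\[
\sum_{c\ge0}Z(c\,\r_1)\,\xi^c=\frac1{1-z_1\xi+z_0z_2\xi^2}.
\]
The representation $u^2\times v^2$ has length $10$. Its layers $\Pi_0,\dots,\Pi_8$ are
\[
L_{(0,0)},\ \ L_{(1,0)},\ \ L_{(2,0)},\ \ L_{(1,0)},\ \ L_{(1,1)}\oplus L_{(2,0)},\ \ L_{(2,1)},\ \ L_{(2,0)},\ \ L_{(2,1)},\ \ L_{(2,2)} .
\]

\end{document}
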